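# Exactly Solvable Chiral Mott Insulator on the Uniform Triangular Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that single-band bosons with frustrated nearest-neighbor hopping on the uniform triangular lattice can form a chiral Mott insulator at every integer filling. The interaction is explicit, has finite range, depends only on the site densities, and respects all lattice symmetries. In a hard-constraint limit we find the two ground states exactly. They are translation invariant, are exchanged by time reversal and by parity, and carry opposite loop currents. We establish a volume-independent gap to neutral and charged excitations, and the absence of a condensate. These properties survive at finite interaction strength and under weak perturbations that preserve time reversal. The phase, previously supported in this geometry by approximate and numerical arguments, therefore exists in the two-dimensional thermodynamic limit.

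---

Positive hopping on the triangular lattice favors a superfluid with circulating currents. If repulsion destroys the condensate but leaves the currents, the result is a chiral Mott insulator ($\chi$MI), which breaks time reversal ($\mathcal T$) and parity ($\mathcal P$). Such a state is hard to reach by a controlled calculation. With one orbital per unit cell and integer filling, the only uniform Fock state is the trivial Mott state, and it has no degeneracy from which chirality could be selected.

Dhar *et al.* found the $\chi$MI on a ladder [1]. Zaletel, Parameswaran, Rüegg and Altman proposed it for the isotropic triangular lattice with on-site and nearest-neighbor repulsions $U$ and $V$, using a variational instability and ladder calculations [2]. At unit filling their variational phase needs $V\gtrsim0.31U$, while a three-sublattice density wave already beats the Mott state in the atomic limit for $V>U/3$. Bound-state calculations and quasi-one-dimensional numerics have since given support in a related spin model [3], and have indicated that the bosonic phase is fragile in two dimensions [4]. A recent experiment leaves the question undecided [5]. Current-carrying insulators are better understood when an orbital or a strongly coupled plaquette supplies a local chiral degree of freedom [6–8].

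Here we prove that the phase proposed in Ref. [2] exists with the same lattice, hopping, fillings and broken symmetries, for a suitable density interaction. That interaction is engineered and couples many sites, so we do not decide the phase diagram of the $U$–$V$ model itself. The construction is of Rokhsar–Kivelson type [9], adapted to a real Hamiltonian with complex ground states. The use of positive hopping to impose linear constraints on amplitudes is close in spirit to the gadgets of Ref. [10].

*Model and Result.—* Take an $L\times L$ periodic triangular lattice with graph distance $|x-y|$. Let $e_0,\dots,e_5$ be the unit vectors in cyclic order, and call $e_0,e_2,e_4$ *forward*. Fix an integer filling $n_0\ge1$ and any maximal occupation $n_{\max}\ge n_0+2$. Time reversal is complex conjugation in the occupation basis, and "real" refers to this basis. We study

$$H=t\sum_{\langle x,y\rangle}(b_x^\dagger b_y+\text{h.c.})+W+\Lambda D,\qquad t>0, \tag{1}$$

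in units where $t=1$. The operators $W$ and $D$, defined below, are sums of finite-range functions of the occupations and are invariant under the space group. $D$ counts violations of local rules, and $W$ depends on a small parameter $\varepsilon$. The bond current and its average are

$$j_{x,a}=i(b_x^\dagger b_{x+a}-b_{x+a}^\dagger b_x),\qquad J=\frac1{3L^2}\sum_{x}\sum_{a\text{ forward}}j_{x,a}.$$

We also allow a perturbation $Y=\sum_xY_x$, where the $Y_x$ are translates of a real, Hermitian, number-conserving operator of fixed range. Examples are $U$, $V$, a chemical potential, and further-neighbor hopping.

**Theorem.** There is an absolute constant $\varepsilon_0>0$ with the following property. Given $0<\varepsilon\le\varepsilon_0$, $n_0$, $n_{\max}$ and the range of $Y$, there are $\gamma,\delta_0>0$ such that, for $\Lambda>0$ with $\delta=\Lambda^{-1}+\|Y_x\|\le\delta_0$ and for all large $L$:

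**(a)** The two lowest levels of $H+Y$ have $n_0L^2$ bosons, and their splitting is $O(L^{-p})$ for every $p$. All other levels, at any particle number, lie at least $\gamma$ higher.

**(b)** This doublet is spanned by translation-invariant states $\Phi_+$ and $\Phi_-=\mathcal T\Phi_+$, whose connected correlations decay faster than any power. On every forward bond,

$$\pm\langle\Phi_\pm|j_{x,a}|\Phi_\pm\rangle=12\sqrt3\,n_0\varepsilon^2[1+O(\varepsilon^2)]+O(\delta)\ \ge\ 10n_0\varepsilon^2 .$$

If $Y$ has the point-group symmetry, $\Phi_\pm$ are invariant under $120^\circ$ rotations and are exchanged by $60^\circ$ rotations and by $\mathcal P$.

**(c)** Every state in the doublet has $\langle J^2\rangle\ge(10n_0\varepsilon^2)^2$ and $|\langle b_x^\dagger b_y\rangle|\le C_p|x-y|^{-p}$ for every $p$.

For $\Lambda=\infty$ and $Y=0$ the doublet is exactly degenerate and is given by Eq. (3).

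*Molecules and Rules.—* Write $q_x=n_x-n_0$. A site with $q>0$ is a *center*, and a site with $q=-1$ is a *hole*. For each of the twelve point-group elements $g$, put $s(g)=1$ if $g$ permutes the forward vectors and $s(g)=-1$ otherwise. The three points

$$u_0=e_0+e_1,\qquad u_1=2e_0+e_1,\qquad u_{-1}=e_0+2e_1$$

form an elementary triangle. A *molecule* centered at $x$ is one of the following neutral patterns.

- An *exciton* has $q_x=1$ and a hole at some $x+e_k$.
- A *biexciton* has $q_x=2$ and holes at $x+e_k$ and $x+e_{k+2}$.
- A *dial* with frame $g$ has $q_x=2$, a *hand* hole at $x+gu_{s(g)\sigma}$, and a *flag* hole at $x+m\,ge_2$. Here $\sigma\in\{0,\pm1\}$ is its reading and $m\in\{1,2,3\}$. The dial is *flagged* if $m>1$.

In every frame, a forward step of the hand raises $\sigma$ by one modulo three.

Fix an ordering $r_1,r_2,\dots$ of the lattice vectors with $8\le|r|\le15$. The *list* of a dial at $x$ with frame $g$ is $x+gr_1,x+gr_2,\dots$. The *partner* of a flagged dial is the molecule at the first center on its list. We impose three rules.

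1. Every site with $q\neq0$ is within distance 3 of a center. On the ball of radius 3 about each center, $q$ is a molecule. No other center lies within distance 7.
2. Each flagged dial has a partner, which is an unflagged dial. Their readings $\sigma,\sigma'$ satisfy either $\sigma+\sigma'=0$, or $m=3$ and $\{\sigma,\sigma'\}=\{0,s(g)\}$. Here $m$ and $g$ belong to the flagged dial.
3. No dial is the partner of two flagged dials.

Let $d_x=1$ if a rule fails at $x$ and $d_x=0$ otherwise, and set $D=\sum_xd_x$. Each $d_x$ depends only on sites within distance 30. Configurations with $D=0$ are *allowed*, and they all have filling $n_0$.

A flagged dial and its partner form a *bound pair*. All other molecules are *free*. We call free molecules and bound pairs *polymers*. Two polymers are *compatible* if their centers are at least 8 apart and neither has a center that precedes the partner on the list of the other's flagged dial. Allowed configurations are exactly the families of pairwise compatible polymers.

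With $\omega=e^{2\pi i/3}$, assign the weights

$$z_\pm=\begin{cases}-\varepsilon&\text{exciton},\\ +\varepsilon&\text{biexciton},\\ -\varepsilon\,\omega^{\pm\sigma}&\text{free dial},\\ (-1)^{m+1}\varepsilon^2&\text{bound pair with }\sigma+\sigma'=0,\\ -\varepsilon^2&\text{other bound pairs},\end{cases} \tag{2}$$

and define the normalized states

$$|\Psi_\pm\rangle=Z^{-1/2}\sum_{n\text{ allowed}}\ \prod_{\text{polymers of }n}z_\pm\ |n\rangle . \tag{3}$$

A point-group element $g'$ sends each frame $g$ to $g'g$ and each reading $\sigma$ to $s(g')\sigma$. It therefore preserves the rules and maps $\Psi_\pm$ to $\Psi_{\pm s(g')}$.

*Exact Ground States.—* Consider a hop $n\to n'$ with no violation, before or after, within distance 90 of its bond. We show in the Supplementary Material that it changes a single molecule and, up to reversal, is one of the following. The last column gives the ratio $\lambda$ of the products of weights $z_+$ after and before the hop.

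| Hop | Change | $\lambda$ |
|---|---|---|
| creation | nothing $\to$ exciton | $-\varepsilon$ |
| growth | exciton $\leftrightarrow$ biexciton $\leftrightarrow$ free dial with $\sigma=0$ | $-1$ |
| link | one edge of the tree (4) | $-1$ |
| pivot | exciton $\leftrightarrow$ exciton | $+1$ |
| turn | $\sigma\to\sigma\pm1$ on a free dial | $\omega^{\pm1}$ |

Links involve a dial and the first center on its list. In the notation $(m;\sigma,\sigma')$, with $s=s(g)$, they are

$$\begin{aligned}&(3;0,0)-(2;0,0)-(1;0,0),\\&(3;0,0)-(3;s,0)-(3;s,-s)-(2;s,-s)-(1;s,-s),\\&(3;0,0)-(3;0,s)-(3;-s,s)-(2;-s,s)-(1;-s,s).\end{aligned} \tag{4}$$

At $m=1$ both dials are free.

Call a hop in the table *legal* if there is no violation, before or after, within distance 100 of the center of the changing molecule. For a pivot that moves the center, we require this at both positions. Let $h(n,n')>0$ be the hopping matrix element. The remaining interaction in Eq. (1) is

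$$W(n)=-\sum_{\text{legal }n\to n'}h(n,n')\,\operatorname{Re}\lambda(n,n'). \tag{5}$$

Each term depends only on occupations in a ball of radius 140. Since $\operatorname{Re}\lambda$ is the same for $z_+$ and $z_-$, $W$ has the full space-group symmetry.

Let $K$ be $W$ plus the legal part of the hopping. It commutes with every $d_x$, and on the allowed subspace it is the $\Lambda=\infty$ Hamiltonian. Combine each hop with its reverse, and combine the three turns of each dial. The contributions to $\langle\phi|K|\phi\rangle$ are then

$$\begin{aligned}\text{creation, growth, link:}&\quad (h/|\lambda|)\,|\phi(n')-\lambda\phi(n)|^2,\\ \text{turns:}&\quad n_0\,\Big|\sum_\sigma\phi(\sigma)\Big|^2,\\ \text{pivot:}&\quad -h\,|\phi(n')-\phi(n)|^2 .\end{aligned} \tag{6}$$

Every amplitude combination here vanishes on $\Psi_\pm$, so $K\Psi_\pm=0$.

Only the pivots are negative. If $\xi$ is the configuration with the pivoting exciton erased, then

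$$|\phi(n')-\phi(n)|^2\le2|\phi(n')+\varepsilon\phi(\xi)|^2+2|\phi(n)+\varepsilon\phi(\xi)|^2 .$$

Both terms on the right belong to legal creations, whose coefficient in Eq. (6) is $\sqrt{n_0(n_0+1)}/\varepsilon$. An exciton has at most two pivots with $h=n_0$ and two with $h=n_0+1$. Pivots thus reduce this coefficient by at most $4(2n_0+1)$, which is less than half of it for $\varepsilon\le1/20$. Hence

$$K\ \ge\ \tfrac12\sum_xk_x\ \ge\ 0, \tag{7}$$

where $k_x$ is the sum of the positive terms in Eq. (6) whose changing molecule is centered at $x$. The states $\Psi_\pm$ are therefore ground states.

Only turns have a nonreal $\lambda$, so only turns carry current. Each free dial has exactly one turn in which a boson hops forward. It lowers $\sigma$ and contributes $n_0\omega^{\pm1}|\Psi_\pm(n)|^2$ to $\langle b^\dagger_{x+a}b_x\rangle$. All forward bonds are equivalent, so

$$\langle\Psi_\pm|j_{x,a}|\Psi_\pm\rangle=\pm\frac{n_0\rho}{\sqrt3},\qquad \rho=36\varepsilon^2[1+O(\varepsilon^2)], \tag{8}$$

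where $\rho$ is the density of free dials. To obtain $\rho$, note that each of the 36 free dials at a site has probability $\varepsilon^2$ times the probability that no polymer incompatible with it is present. The latter is $1-O(\varepsilon^2)$ by a union bound.

*Locking of the Chirality.—* The turn terms alone would let each dial choose its own sense of rotation. The links remove this freedom.

Let $\phi$ be a zero-energy state on the allowed subspace. Let $\psi$ be $\phi$ divided by the product of the weights (2), with the factors $\omega^{\pm\sigma}$ omitted. By Eqs. (6) and (7), $\psi$ is constant along creations, growths and links. It is therefore unchanged when we erase an exciton, a biexciton, a free dial with $\sigma=0$, or a bound pair.

Call a center together with a frame a *slot*. The sum of $\psi$ over the reading of a free dial in slot $\alpha$ vanishes. Thus $\psi$ is a linear combination of $\cos\theta_\alpha$ and $\sin\theta_\alpha$, where $\theta_\alpha=2\pi\sigma_\alpha/3$. The cosine coefficient is the value at $\sigma_\alpha=0$, which is the value with that dial erased. If $I$ is the set of slots holding free dials, it follows that

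$$\psi=\sum_{F\subseteq I}c(F)\prod_{\alpha\in F}\sin\theta_\alpha\prod_{\alpha\in I\setminus F}\cos\theta_\alpha, \tag{9}$$

with $c(F)$ independent of $I$ and of all other polymers.

Now take $I=F\cup\{\alpha,\beta\}$, where $\beta$ is the first center on the list of $\alpha$. The tree (4) equates $\psi$ at readings $(0,0)$ and $(\sigma,-\sigma)$. Comparing the coefficients of $\prod_F\sin\theta$ gives

$$c(F)=\tfrac14c(F)-\tfrac34c(F\cup\{\alpha,\beta\})-\tfrac{\sqrt3}4\sigma\,[c(F\cup\{\alpha\})-c(F\cup\{\beta\})].$$

This holds for both $\sigma=\pm1$, so

$$c(F\cup\{\alpha,\beta\})=-c(F),\qquad c(F\cup\{\alpha\})=c(F\cup\{\beta\}). \tag{10}$$

Consequently $\tilde c(F)=i^{-|F|}c(F)$ is invariant under two operations.

- **Annihilation.** A slot with another center within distance 15 is removed, together with the first center on its list.
- **Jump.** A slot with no other center within distance 15 is replaced by any slot at distance 8.

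The jump is permitted because the new center is at distance at least 8 from all others and is the only center on the old slot's list.

Every unit vector is a sum of two vectors of length 8, for example $e_0=8e_1+(e_0-8e_1)$. We can therefore drive the slots, one at a time, toward a fixed slot at the origin, annihilating whenever possible. The process ends with that single slot or with none, so $\tilde c(F)$ depends only on the parity of $|F|$. The solutions are the linear combinations of $c(F)=(\pm i)^{|F|}$, which are $\Psi_\pm$ by Eq. (9). There are exactly two ground states.

In the Supplementary Material we make this argument local, deduce a uniform gap, and pass to finite $\Lambda$ and nonzero $Y$. This completes the proof of the theorem.

*Concluding Remarks.—* Frustrated hopping and density interactions suffice for a stable $\chi$MI on the isotropic triangular lattice. Because $J$ is proportional to $\sum_{\boldsymbol k}\sum_{a\text{ forward}}\sin(\boldsymbol k\cdot a)\,n_{\boldsymbol k}$, the states $\Phi_\pm$ have the parity-asymmetric momentum distribution proposed as a signature in Ref. [2].

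The sign of the hopping is essential, by the standard diamagnetic argument [11]. Let $t<0$, take any diagonal interaction, and let $H_\theta$ have an extra phase $\theta$ on the forward bonds. Replacing a wavefunction by its modulus shows that $H_\theta\ge E_0$, the ground-state energy at $\theta=0$. Any state of energy $E_0+o(L^2)$ then obeys $|\langle J\rangle\sin\theta|\le C\theta^2+o(1)$ for every $\theta$, so $\langle J\rangle\to0$. Thus this phase can be produced by density interactions if and only if $t>0$.

We have not optimized the range of the interaction or the size of the gap. Whether two-body repulsion alone gives the same phase remains open.

---

# SUPPLEMENTARY MATERIAL

Positive constants $C,c,C_p$ may depend on $\varepsilon$, $n_0$, $n_{\max}$ and the range of $Y$. They never depend on $L$ or $\Lambda$.

## CLASSIFICATION OF HOPS

Balls of radius 3 about distinct centers are disjoint and nonadjacent. A bond therefore meets at most one such ball before the hop and at most one after it. All other molecules are unchanged.

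If a molecule appears or disappears, it is an exciton. If its center moves, both patterns have central charge one, and the hop is a pivot. If the center stays and its charge changes, a hole next to it is created or filled. The molecule of charge two then has both holes next to its center, so it is a biexciton.

In all remaining cases a single hole moves. For an exciton this is a pivot. For central charge two there are three possibilities.

- **Two biexcitons.** If they share the hole $e_k$, their other holes $e_{k\pm2}$ are not adjacent. No hop connects them.
- **A dial and a biexciton.** The shared hole must be the flag, with $m=1$. The hand must move from $gu_0$ to $ge_0$ or $ge_1$, and only $ge_0$ gives a biexciton. This is a growth hop.
- **Two dials.** Flags lie on lattice axes and hands lie strictly between axes, so the shared hole has the same role in both. Two distinct frames with the same hand sector have opposite flag directions. Two with the same flag direction have opposite hand sectors. The moving hole cannot cover either distance. Hence the frame is unchanged, and either $\sigma$ changes or $m$ changes by one.

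A dial that is flagged both before and after the hop keeps its partner. This is clear if the set of centers is unchanged. Otherwise only an exciton has changed, and by rule 2 the partner is the first *dial* on the list in both configurations. By rules 2 and 3, lowering a flag to $m=1$ releases two free dials.

Finally, rule 2 admits exactly the eight flagged triples in Eq. (4). Among these and the triples with $m=1$, the single-entry changes that involve a flagged triple are the edges shown, since $m$ can change only by one. The ratios $\lambda$ follow from Eq. (2).

## LOCAL GROUND SPACES

### Definitions

A configuration is *clean near* a set $A$ if it has no violation within distance 200 of $A$. A polymer is *in* $A$ if all its centers are. Erasing the polymers in $A$ from a clean configuration leaves its *exterior* $\xi$.

The rules are local, so the clean configurations with exterior $\xi$ are exactly the $\xi+\eta$, where $\eta$ is a family of polymers in $A$ compatible with each other and with $\xi$. Define unit vectors

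$$|\Psi_\pm^{A,\xi}\rangle\propto\sum_\eta\prod_{\eta}z_\pm\,|\xi+\eta\rangle .$$

Their squared amplitudes define a polymer gas $\mu^{A,\xi}$ with activities $|z_\pm|^2\le\varepsilon^2$.

Let $P_A^\pm=\sum_\xi|\Psi_\pm^{A,\xi}\rangle\langle\Psi_\pm^{A,\xi}|$. Let $P_A$ project on the sum of the two ranges, and put $Q_A=1-P_A$. These operators act only within distance 230 of $A$. Since the weights factorize,

$$P_A^\pm\le P_B^\pm,\qquad P_A\le P_B\qquad(B\subseteq A).$$

For the whole torus we write $P$, the projector on the span of $\Psi_\pm$. A *box* is a parallelogram with sides along $e_0$ and $e_1$, possibly wrapping the torus. The box $B(x,r)$ has center $x$ and side $2r+1$.

### Local locking

Let $B$ be a fixed box inside the ball $|x|\le r$. We claim that

$$Q_B\le C_B\sum_{|x|\le r+700}(k_x+d_x). \tag{S1}$$

Both sides are positive operators on a fixed finite set of sites. It is therefore enough to show that every $\phi$ annihilated by the right side satisfies $P_B\phi=\phi$.

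Let $A$ be the ball of radius $r+500$. The vector $\phi$ is supported on configurations clean near $A$. Fix their exterior. The derivation of Eqs. (9) and (10) then applies to the polymers in $A$. Annihilations and jumps within distance $r+300$ of the origin are unaffected by the exterior.

Write a compatible set of slots as $F\cup G$, with $F$ inside $B$ and $G$ outside. First empty the ring $r+100\le|x|\le r+200$. To do so, take any slot in the ring and annihilate it if possible. Otherwise let it jump outward so that $|x|$ increases by 8. Each step lowers the sum of $r+201-|x|$ over slots in the ring, so the process terminates. No step depends on $F$.

Next drive the slots with $|x|<r+100$ to the origin, as in the main text, along routes with $|x|\le r+108$. They never come within distance 15 of a slot beyond the ring. The final set depends only on $G$ and on the parity of $|F|$. Thus

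$$c(F\cup G)=a_G\,i^{|F|}+a'_G\,(-i)^{|F|}.$$

Insert this into Eq. (9). For a fixed exterior of $B$, $\psi$ is a linear combination of $\omega^{\sum\sigma}$ and $\omega^{-\sum\sigma}$, with the sums over free dials in $B$. This says that $P_B\phi=\phi$, and proves Eq. (S1).

### Decay of correlations

We use the following case of the Kotecký–Preiss theorem [12]. Suppose that, for each polymer, the activities of the polymers incompatible with it (itself included) sum to at most $e^{-2}$. Then the partition function of any finite polymer set $\Gamma$ satisfies

$$\log Z(\Gamma)=\sum_{\mathcal C\subseteq\Gamma}f(\mathcal C).$$

The sum runs over sets $\mathcal C$ connected by incompatibility, and $f$ is independent of $\Gamma$. Moreover, $\sum|f(\mathcal C)|e^{|\mathcal C|}\le1$ when the sum is over the $\mathcal C$ incompatible with any given polymer.

Each of our polymers is incompatible with a bounded number of others. The hypothesis therefore holds below an absolute $\varepsilon_0$.

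Let $\Gamma_1,\Gamma_2\subseteq\Gamma$ be separated by a distance $w\ge100$, and let $\eta_1,\eta_2$ be the polymers present in each. Let $N_i$ consist of $\Gamma_i$ and all polymers incompatible with $\eta_i$. The Gibbs measure satisfies

$$\frac{\mu(\eta_1,\eta_2)}{\mu(\eta_1)\mu(\eta_2)}=\frac{Z(\Gamma\setminus(N_1\cup N_2))\,Z(\Gamma)}{Z(\Gamma\setminus N_1)\,Z(\Gamma\setminus N_2)}=\exp O(|\Gamma_1|e^{-cw}). \tag{S2}$$

Indeed, only sets $\mathcal C$ meeting both $N_1$ and $N_2$ survive in the logarithm, and these contain at least $cw$ polymers. We now derive three estimates on the projectors.

**Opposite chiralities.** If both sides of a box $A$ are at least $w$, then

$$\|P_A-P_A^+-P_A^-\|\le\|P_A^+P_A^-\|\le Ce^{-cw}. \tag{S3}$$

The first inequality holds for any two projectors. For the second, note that the readings of free dials are independent and uniform given everything else. Hence $\langle\Psi_+^{A,\xi}|\Psi_-^{A,\xi}\rangle$ is the probability that $A$ contains no free dial.

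For large $w$, choose $cw$ sites of $A$ more than 30 from each other and from its complement. At one such site, condition on all polymers with no center within distance 15. Only boundedly many configurations remain, and a single free dial at that site is one of them. Its conditional probability is therefore bounded below. Applying this at the chosen sites in turn proves Eq. (S3).

**Overlapping boxes.** Let $A$, $B$ and $A\cup B$ be boxes. Suppose that $A\setminus B$ and $B\setminus A$ are at distance at least $w$, and that $A\cap B$ contains a box $E$ of side $w$. Then

$$\|P_AP_B-P_{A\cup B}\|\le C|A\cup B|e^{-cw}. \tag{S4}$$

To see this, fix an exterior $\xi$ of $A\cup B$ and divide wavefunctions by $\Psi_\pm^{A\cup B,\xi}$. The projector $P_A^\pm$ becomes the conditional expectation given the polymers not in $A$, and likewise for $B$. By Eq. (S2), the correlation coefficient between functions of these two sets of polymers is at most $C|A\cup B|e^{-cw}$. This bounds $\|P_A^\pm P_B^\pm-P_{A\cup B}^\pm\|$. The mixed products $P_A^\pm P_B^\mp=P_A^\pm P_E^\pm P_E^\mp P_B^\mp$ are small by Eq. (S3).

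**Local observables.** Let $O$ act in $B(x,r)$, with $r\le L/8$, and put $A=B(x,2r)$. Write $\langle O\rangle_\pm$ for expectations in $\Psi_\pm$. Then

$$\|P_A^\pm OP_A^\pm-\langle O\rangle_\pm P_A^\pm\|+\|P_A^\pm OP_A^\mp\|\le C\|O\|e^{-cr}. \tag{S5}$$

We may assume that $r$ is large. Put $B'=B(x,r+100)$. Two configurations that are clean near $B'$ and agree outside $B(x,r)$ have the same $B'$-exterior. Thus $P_{B'}^\pm OP_{B'}^\pm$ is diagonal in that exterior. Its entries form a function $o_\pm$ of the polymers within a bounded distance of $B'$, with $|o_\pm|\le\|O\|$.

It follows that $P_A^\pm OP_A^\pm$ is diagonal, with entries $\mu^{A,\xi}(o_\pm)$. The exterior $\xi$ only forbids some polymers near the boundary of $A$. By Eq. (S2), the entries differ from one another by at most $C\|O\|e^{-cr}$, and $\langle O\rangle_\pm$ is an average of them.

For the mixed term, choose a box $E\subset A$ of side $\lfloor r/2\rfloor$ at distance more than 230 from $B(x,r)$. Its projectors commute with $O$, so the mixed term is at most $\|O\|\,\|P_E^+P_E^-\|$. This proves Eq. (S5).

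If $O$ is real and Hermitian, then $\langle O\rangle_+=\langle O\rangle_-$. Equations (S3) and (S5) then give

$$\|P_AOP_A-\langle O\rangle_+P_A\|\le C\|O\|e^{-cr}. \tag{S6}$$

## UNIFORM GAP

We use the divide-and-conquer method of Ref. [13]. If $\|P_AP_B-P_{A\cup B}\|\le\kappa$, then

$$Q_A+Q_B\ge(1-\kappa)\,Q_{A\cup B}. \tag{S7}$$

This holds because $P_A-P_{A\cup B}$ and $P_B-P_{A\cup B}$ are projectors whose product has norm at most $\kappa$. Their sum therefore has norm at most $1+\kappa$.

Fix a large $\ell$. Let $M_A=\sum Q_B$, summed over boxes $B\subseteq A$ with both sides at most $\ell$. We show that $Q_A\le CM_A$, with one constant $C$, for all boxes with aspect ratio at most 3 and sides at most $3L/4$.

If the longer side $l$ is at most $\ell$, this holds with constant 1. Otherwise, place $\nu=\lfloor l^{1/3}\rfloor$ disjoint transverse strips of width $\lfloor\sqrt l\rfloor$ in the middle third of that side. Each strip is the overlap of two boxes $A_i,B_i$ with union $A$. These boxes have aspect ratio at most 3 and area at most $2|A|/3$. Since the strips are disjoint,

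$$\frac1\nu\sum_i(M_{A_i}+M_{B_i})\le\Big(1+\frac1\nu\Big)M_A .$$

By Eqs. (S4) and (S7), the constant for $A$ exceeds the largest constant for the $A_i,B_i$ by at most the factor

$$\frac{1+1/\nu}{1-Cl^2e^{-c\sqrt l}}\le1+C|A|^{-1/6}.$$

Areas change geometrically along the recursion, so the product of these factors is bounded.

Now cover the torus by two overlapping cylinders, and each cylinder by two boxes of side $\lfloor3L/4\rfloor$. Two further applications of Eq. (S7) extend the bound to the torus. Applying Eq. (S1) to the finitely many box shapes in $M_A$, and using Eq. (7), we obtain

$$1-P\le C(K+D),\qquad \sum_xQ_{B(x,2r)}\le Cr^2(K+D)\quad(1\le r\le L/8). \tag{S8}$$

The first inequality is the uniform gap at $\Lambda=\infty$.

## FINITE INTERACTIONS AND STABILITY

We follow the strategy of Refs. [14–16]. We give the argument in full because the constants must be independent of $\Lambda$.

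An operator has *size $\delta$ near $x$* if its norm is at most $C\delta$ and it differs by at most $C_p\delta r^{-p}$, for all $r$ and $p$, from its normalized partial trace onto $B(x,r)$. These local approximations preserve reality, Hermiticity and particle-number charge.

### Removing the illegal hops

Let $v_b$ be the illegal part of the hopping on bond $b$. Let $D_b$ be the sum of the $d_y$ within distance 110 of $b$, and let $\Pi_b$ project on $D_b=0$. Then $v_b$ commutes with $D-D_b$, and the classification of hops gives $\Pi_bv_b\Pi_b=0$. Hence $H=H_*+T$, where

$$H_*=\Lambda D+K+\sum_b(1-\Pi_b)v_b(1-\Pi_b),\qquad T=\sum_b(v_b\Pi_b+\Pi_bv_b).$$

The last sum in $H_*$ is bounded below by $-CD$. For large $\Lambda$ we therefore have $H_*\ge K+D$ and $H_*P=0$. By Eq. (S8), $H_*\ge2\gamma(1-P)$ with $\gamma>0$ independent of $L$ and $\Lambda$.

Define the real antisymmetric Schrieffer–Wolff generator

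$$S=\Lambda^{-1}\sum_b\big(D_b^{-1}v_b\Pi_b-\text{h.c.}\big).$$

The inverse is well defined because $D_b\ge1$ on the range of $v_b\Pi_b$. Since $[\Lambda D,S]=T$,

$$e^S(H+Y)e^{-S}=H_*+R,$$

$$R=e^SYe^{-S}+\int_0^1e^{uS}\,[S,\ H_*-\Lambda D+uT]\,e^{-uS}\,du .$$

The local terms of $H_*-\Lambda D$ and $T$ are bounded independently of $\Lambda$, and $S$ has finite range and local strength $O(1/\Lambda)$. By the Lieb–Robinson bound for $S$, $R$ is a sum of real, Hermitian, exponentially localized terms $R_x$ of size $\delta$.

Put $H(u)=H_*+uR$ for $0\le u\le1$. These Hamiltonians obey an exponential Lieb–Robinson bound independent of $\Lambda$. Indeed, the $d_x$ commute, so passing to the interaction picture of $\Lambda D$ preserves the norm of every other term and enlarges its support by at most 60.

### Spectral flow

We use the following result [17,18]. Suppose the two lowest levels of $H(u)$ are separated from the rest by at least $\gamma$ for $u\le u_0$. Choose a real, even function $w$ of integral one that decays almost exponentially and whose Fourier transform vanishes outside $(-\gamma,\gamma)$, as in Ref. [17]. Set

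$$\mathcal F_u(O)=\int d\tau\,w(\tau)\,e^{i\tau H(u)}Oe^{-i\tau H(u)},$$

$$\mathcal A(u)=\int d\tau\,w(\tau)\int_0^\tau d\tau'\,e^{i\tau'H(u)}Re^{-i\tau'H(u)} .$$

Then the solution of $\partial_u\mathcal U=i\mathcal A\,\mathcal U$ with $\mathcal U(0)=1$ carries the range of $P$ to the doublet of $H(u)$. Both $\mathcal F_u$ and conjugation by $\mathcal U$ preserve the class of operators of size $\delta$. For a fixed local $O$, the difference $\mathcal U^\dagger O\,\mathcal U-O$ has size $\delta$. The constants depend only on $\gamma$, the Lieb–Robinson bound, and the localization of $R$.

Since $w$ is even, $\mathcal U$ is real and $\mathcal F_u$ preserves reality. Also $R+i[H(u),\mathcal A(u)]=\mathcal F_u(R)$, so

$$\mathcal U^\dagger H(u)\,\mathcal U=H_*+\sum_x(X_x+c_x),\qquad X_x+c_x=\int_0^u\mathcal U(u')^\dagger\mathcal F_{u'}(R_x)\,\mathcal U(u')\,du' . \tag{S9}$$

We choose the numbers $c_x$ so that $\langle X_x\rangle_+=0$. Each $X_x$ is real, Hermitian and of size $\delta$. It commutes with $P$, because $\mathcal F_{u'}$ removes all matrix elements across the gap.

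### Persistence of the gap

Let $r_*=\lfloor L/8\rfloor$. Fix $x$, write $P_r=P_{B(x,2r)}$, and let $X_{x,r}$ be the local approximation of $X_x$ on $B(x,r)$. Applying Eq. (S6) to $X_{x,r_*}$ gives

$$\|X_xP\|=\|PX_xP\|\le C_p\delta L^{-p}. \tag{S10}$$

Applying it to the real Hermitian operator $X_{x,r}^2$ gives

$$\|X_{x,r}P_r\|^2\le\|X_{x,r}\Psi_+\|^2+C\delta^2e^{-cr}.$$

With Eq. (S10), this implies $\|X_xP_r\|\le C_p\delta r^{-p}$ for $1\le r\le r_*$.

Set $P_0=1$, $P_{r_*+1}=P$ and $E_{x,r}=P_{r-1}-P_r$ for $1\le r\le r_*+1$. These are mutually orthogonal projectors with sum $1-P$. They satisfy

$$\|E_{x,r}X_xE_{x,r'}\|\le C_p\delta\max(r,r')^{-p},\qquad \sum_xE_{x,r}\le Cr^2H_* ,$$

where the second bound follows from Eq. (S8) and $E_{x,r}\le1-P_r$. For $P\phi=0$, taking $p=5$ now yields

$$\Big|\sum_x\langle\phi|X_x|\phi\rangle\Big|\le C\delta\sum_rr^{-4}\sum_x\|E_{x,r}\phi\|^2\le C\delta\,\langle\phi|H_*|\phi\rangle .$$

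Measured from $\sum_xc_x$, the operator (S9) thus has two levels of order $\delta L^{-p}$ for every $p$. All its other levels are at least $2\gamma(1-C\delta)$. For small $\delta_0$, the gap at $u_0$ exceeds $3\gamma/2$. By continuity it cannot fall to $\gamma$ anywhere on $[0,1]$, so all these estimates hold at $u=1$.

### Properties of the doublet

Define $\Phi_\pm=e^{-S}\mathcal U(1)\Psi_\pm$. The unitary $e^{-S}\mathcal U(1)$ is real. It commutes with particle number, with translations, and with every point-group symmetry of $Y$. This proves part (a) and the symmetry statements in part (b).

Conjugation by this unitary changes a local observable by an operator of size $\delta$. Equation (8) therefore gives the current in part (b), with the stated lower bound once $\varepsilon_0$ and $\delta_0$ are small enough.

If $O$ acts in $B(x,r)$ and $O'$ acts more than 230 away from $A=B(x,2r)$, then $\langle OO'\rangle_\pm=\langle P_A^\pm OP_A^\pm O'\rangle_\pm$. By Eq. (S5), this equals $\langle O\rangle_\pm\langle O'\rangle_\pm$ up to $C\|O\|\|O'\|e^{-cr}$. Applying this to local approximations of the conjugated observables gives the decay of connected correlations in $\Phi_\pm$.

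In a real orthonormal basis of the doublet, the matrix of $J$ is imaginary and Hermitian. Its eigenvalues are therefore $\pm\kappa$, with $\kappa\ge\langle\Phi_+|J|\Phi_+\rangle$. Every unit vector in the doublet then has $\langle J^2\rangle\ge\kappa^2\ge(10n_0\varepsilon^2)^2$.

Finally, approximate the conjugates of $b_x^\dagger$ and $b_y$ on $B(x,r)$ and $B(y,r)$, with $r=\lfloor|x-y|/10\rfloor$. The error is $O(r^{-p})$, and the approximations change the particle numbers in the two boxes by $+1$ and $-1$. But molecules are neutral and have radius at most 3. Two allowed configurations that agree outside two distant boxes must therefore have the same particle number in each box. For large $|x-y|$, the product of the approximations has no matrix element between allowed configurations. This proves part (c). ∎
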